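\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{clai}[prop]{Claim}
\newtheorem{theo}[prop]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title{The sharp bound in the Schoenflies problem for area-preserving biLipschitz mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an $L$-biLipschitz mapping of the boundary of a square onto a curve enclosing the same area has an area-preserving $CL^3$-biLipschitz extension to the plane, where $C$ is an absolute constant. The exponent $3$ cannot be lowered, even for extensions to the square alone.
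\end{abstract}

\tableofcontents

\section{Introduction}

We write $\lip(f)$ for the least Lipschitz constant of $f$. An injective mapping $f$ is $K$-biLipschitz when $\lip(f)\le K$ and $\lip(f^{-1})\le K$. It is area-preserving when it sends each measurable set to a set of the same area. A piecewise affine mapping has finitely many affine pieces, and a locally piecewise affine mapping of an open set has a locally finite family of them.

Put $B=[-1;1]^2$ and $r\cdot B=[-r;r]^2$. For $L,M\ge1$ we call an embedding $\phi:\partial B\to\R^2$ {\it $(L,M)$-admissible} if $\lip(\phi)\le L$, $\lip(\phi^{-1})\le M$, and the curve $\phi(\partial B)$ encloses area $4$.

M.\,Prasolov~\cite[Theorem 1.1]{Pra} proved that an orientation-preserving $(L,L)$-admissible mapping has an area-preserving $K(L)$-biLipschitz extension to the plane which is locally piecewise affine off $\partial B$ and is a translation outside a disk of radius $R(L)$. His proof gives no bound on $K(L)$ or $R(L)$. We find the order of growth of both.

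\begin{theo}\label{upper}
There is an absolute constant $C$ such that every $(L,M)$-admissible mapping $\phi$ extends to an area-preserving $CL^2M$-biLipschitz homeomorphism of $\R^2$ which is locally piecewise affine in $\R^2\setminus\partial B$ and agrees with an isometry outside $16L\cdot B$. This isometry is a translation if $\phi$ preserves orientation.
\end{theo}

The bound is sharp in each of the two parameters.

\begin{theo}\label{lower}
There is an absolute constant $c>0$ such that for all $L,M\ge1/c$ some orientation-preserving $(L,M)$-admissible mapping $\phi$ has the following property: every area-preserving embedding $\Phi:B\to\R^2$ extending $\phi$ satisfies $\lip(\Phi^{-1})\ge cL^2M$.
\end{theo}

\begin{coro}\label{corollary}
For all $L\ge1$ the least possible constant in Prasolov's theorem satisfies $cL^3\le K(L)\le CL^3$, with absolute $c,C>0$. The upper bound is achieved with $R(L)=23L$, and no choice of $K(L)$ allows $R(L)<(L-1)/2$.
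\end{coro}

Without the area constraint the extension theorem is due to P.\,Tukia~\cite{Tuk}. S.\,Daneri and A.\,Pratelli~\cite{DP} obtained the bound $CL^4$ for extensions to the square. L.\,Kovalev~\cite{Kov2} extended mappings of the circle to the disk with $\lip(\Phi)\le CL$ and $\lip(\Phi^{-1})\le CM$. For extensions to the whole plane he proved $\lip(\Phi)\le CL$ and $\lip(\Phi^{-1})\le CLM^2$, see~\cite{Kov1}. Thus for $L=M$ the area constraint raises the optimal exponent of the interior problem from $1$ to $3$, while in the plane Theorem~\ref{upper} has the same order as Kovalev's bound. No general result allows one to correct the Jacobian of a given extension, since a density bounded away from $0$ and $\infty$ need not be the Jacobian of a biLipschitz mapping~\cite{BK,McM}.

Our main tool is an estimate which does not depend on the shape of the domain. We call a piecewise affine homeomorphism {\it uniform} if the absolute value of its Jacobian is constant. By $\|Df\|$ we denote the supremum of the operator norm of the differential of $f$. The {\it speed} of a piecewise linear mapping of a polygonal curve is the factor by which it multiplies length on a linear piece.

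\begin{lemm}[Main lemma]\label{main-lemma}
Let $P$ be a closed disk glued edge to edge from $N$ squares with side $\delta$, and let $A\ge1$. Let $g:\partial P\to\partial B$ be a piecewise linear homeomorphism such that
\begin{enumerate}[label=\arabic*)]
\item on each edge of $\partial P$ the speed of $g$ varies by a factor of at most $A$;
\item the image of every edge has length at least $1/(AN)$;
\item the image of some edge has length at least $1/A$.
\end{enumerate}
Then $g$ extends to a uniform mapping $G:P\to B$ with $\|DG\|\le C/\delta$, where $C$ depends only on $A$.
\end{lemm}

\subsection{Outline of the proofs}

We prove Theorem~\ref{upper} in Section~\ref{upper-section} by constructing the inverse mapping. Near the curve $\phi(\partial B)$ we cut its complement into cells, indexed by the trapezoids of a dyadic tiling of a cylinder. A cell which corresponds to a trapezoid of size $s$ is made of squares with side about $s/(L^2M)$ and has area at most $\varepsilon s^2$. Its shape is not controlled. The main lemma maps the cell onto its trapezoid with differential of order $L^2M$. Proposition~\ref{jacobian} then restores the areas of all the cells and costs only an absolute factor. The main lemma is proved in Section~\ref{main-lemma-section}, and the lower bounds in Section~\ref{lower-section}.

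The general scheme is taken from~\cite{Pra}: tile the domain, realize the areas of the tiles between graphs of Lipschitz functions, and fill in each tile with constant Jacobian. Piecewise affine constructions on tilings that refine towards the curve go back to~\cite{Tuk}. Proposition~\ref{jacobian} is a counterpart of~\cite[Proposition 1.3]{Pra} which needs no lower bound on the density, and the main lemma replaces the finiteness of similarity classes of tiles used there. Its proof combines two classical devices: a spanning tree together with the dual tree, and the time of a Hamiltonian flow used as a coordinate. Narrow passages, on which our lower bound rests, also appear in Kovalev's keyhole example~\cite{Kov2}. From~\cite{Pra} we use only two elementary statements, recalled in Lemma~\ref{cited}.

\section{Auxiliary mappings with constant Jacobian}\label{aux-section}

The letters $c$ and $C$ stand for positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. In a statement with a parameter $A$, and in its proof, these constants may depend on $A$. Otherwise they are absolute. We put $\T=\R/\mathbb Z$. Recall that an invertible $2\times2$ matrix satisfies
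\begin{equation}\label{inverse}
\|E^{-1}\|=\|E\|/|\det E|.
\end{equation}

\begin{lemm}[{\cite[Lemmas 2.10 and 2.3]{Pra}}]\label{cited}
Let $I$ be a segment.
\begin{enumerate}[label=(\alph*)]
\item Let $1/A\le|I|\le A$, and let $f_1,f_2$ be piecewise linear $A$-Lipschitz functions on $I$ with $1/A\le f_2-f_1\le A$. There is a uniform $C$-biLipschitz mapping of $I\times[0;1]$ onto the region between their graphs which is affine on the vertical sides and sends $(x,0)$ to $(x,f_1(x))$ and $(x,1)$ to $(x,f_2(x))$.
\item Let $f$ be an affine $A$-Lipschitz function on $I$ with $f\ge|I|$. There is an area-preserving piecewise affine $C$-biLipschitz mapping of the trapezoid $\{x\in I,\ 0\le y\le f(x)\}$ onto a rectangle with base $I$ which takes each side affinely to the corresponding side.
\end{enumerate}
\end{lemm}

\begin{lemm}\label{convex}
Let $\Pi$ be a convex polygon and $g:\partial B\to\partial\Pi$ a piecewise linear homeomorphism with speed in $[1/A;A]$. Then $g$ extends to a uniform mapping $B\to\Pi$ whose biLipschitz constant is bounded in terms of $A$ and $\Pi$.
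\end{lemm}

\begin{proof}
\step1 Choose a point inside a convex polygon and parametrize the boundary by $\T$ proportionally to the area swept by the radius from this point. Suppose that a mapping between the boundaries of two polygons is a rotation or a reflection of $\T$ in these parameters. Then the cone over it is uniform, and its biLipschitz constant is bounded in terms of the two polygons. So we may assume that $\Pi=B$ and that $g$ is an orientation-preserving homeomorphism of $\T$ with $g(0)=0$. We may also conjugate by rotations freely.

\step2 We treat homeomorphisms supported in a short arc. For an increasing piecewise linear homeomorphism $\psi$ of $[0;1]$ with speed in $[1/A;A]$ put
\begin{align*}
W_\psi&=\{0\le y\le2,\ -1\le x\le\psi(\min(y,1))\}\\
&=\{-1\le x\le1,\ \psi^{-1}(\max(x,0))\le y\le2\}.
\end{align*}
The set $W=W_{\mathrm{id}}$ is a convex pentagon. Lemma~\ref{cited}(a), applied to both regions with the axes exchanged, gives a uniform mapping $W\to W_\psi$ which sends $(t,t)$ to $(\psi(t),t)$ for $t\in[0;1]$ and fixes the other four sides pointwise. Applied with the axes in their usual roles, it gives a uniform mapping $W_\psi\to W$ which sends $(\psi(t),t)$ to $(\psi(t),\psi(t))$ and fixes the same four sides. The composition acts as $\psi$ on the slanted side of $W$. By Step~1, the lemma holds for every $g$ supported in an arc of length at most $\ell$, where $\ell>0$ is absolute.

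\step3 Fix an integer $m\ge3/\ell$. Lift $g$ to $\R$ with $g(0)=0$ and put $g_t=(1-t)\,\mathrm{id}+tg$. Then $g$ is the composition of the $10m$ mappings $f=g_{(i+1)/(10m)}\circ g_{i/(10m)}^{-1}$. Each such $f$ has speed in $[A^{-2};A^2]$ and moves points by at most $1/(10m)$.

Move the points $j/m$ to $f(j/m)$ one at a time, using homeomorphisms which are affine on the two arcs to the neighboring points and are the identity elsewhere. They have speed in $[1/2;2]$ and are supported in arcs of length at most $3/m$. If $f_0$ is their composition, then $f_0^{-1}\circ f$ fixes all the points $j/m$, so it is a composition of $m$ homeomorphisms supported in arcs of length $1/m$. Step~2 applies to all these factors, and their number is bounded.
\end{proof}

In the next lemma the region may be arbitrarily thin.

\begin{lemm}\label{lens}
Let $0<\mu\le1$, $1/A\le\beta-\alpha\le A$ and $d(x)=\min(x-\alpha,\beta-x)$. Let $\Pi$ be the region between the graphs of piecewise linear $A$-Lipschitz functions $f_1,f_2$ on $[\alpha;\beta]$ such that
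$$\mu d/A\le f_2-f_1\le A\mu d.$$
Let $g:\partial B\to\partial\Pi$ be a piecewise linear homeomorphism whose first coordinate changes with speed in $[1/A;A]$. Then $g$ extends to a uniform mapping $G:B\to\Pi$ with $\|DG\|\le C$. The constant does not depend on $\mu$.
\end{lemm}

\begin{proof}
After the shear $(x,y)\mapsto(x,y-f_1(x))$ and an affine change of $x$ we have $[\alpha;\beta]=[0;1]$ and $\Pi=\{0\le y\le\tau(x)\}$, where $\tau\asymp\mu d$ and $\lip(\tau)\le C$. Let $\Delta$ be the triangle $\{0\le y\le d(x)\}$. Define a homeomorphism $m$ of $[0;1]$ by
$$\frac1{\Area(\Pi)}\int_0^{m(x)}\tau=\frac1{\Area(\Delta)}\int_0^xd.$$
Then $m(x)\asymp x$ and $1-m(x)\asymp1-x$. Hence $d(m(x))\asymp d(x)$ and $m'\asymp1$.

Cut $\Delta$ along vertical lines $x=x_i$ and $\Pi$ along the lines $x=m(x_i)$, so that $d$ and $\tau$ are affine on all the pieces. The first and the last pieces are triangles. We take the others so narrow that Lemma~\ref{cited}(b) applies to them. Corresponding pieces have comparable widths, and the ratio of their heights is comparable to $\mu$. Map the end triangles of $\Delta$ to those of $\Pi$ affinely. Map every other piece to a rectangle, then affinely to the rectangle of the corresponding piece of $\Pi$, and then to that piece.

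These mappings agree on the cuts, and all have Jacobian $\Area(\Pi)/\Area(\Delta)$. They form a uniform mapping $H:\Delta\to\Pi$ with $\|DH\|\le C$. On $\partial\Delta$ the first coordinate of $H$ is a piecewise linear interpolant of $m$. Therefore $H^{-1}\circ g$ has speed $\asymp1$, and we extend it by Lemma~\ref{convex}.
\end{proof}

\section{Proof of the upper bound}\label{upper-section}

\subsection{Prescribing areas on a cylinder}

Let $Z=\T\times[0;\infty)$, $s_k=2^{-k}$ and $\Sigma_k=\T\times\{s_k\}$. For $k\ge2$ we tile the band between $\Sigma_{k+1}$ and $\Sigma_k$ by trapezoids $Q_{k,j}$, $j\in\mathbb Z/2^k\mathbb Z$. The lower base of $Q_{k,j}$ lies over $[(j-\frac12)s_k;(j+\frac12)s_k]$. Its upper base lies over
$$[(j-\tfrac38)s_k;(j+\tfrac38)s_k]\ \text{ for odd } j,\qquad [(j-\tfrac58)s_k;(j+\tfrac58)s_k]\ \text{ for even } j.$$
We call a trapezoid odd or even according to $j$. The vertices on $\Sigma_k$ have abscissas $(j\pm\frac38)s_k$ and, if $k\ge3$, $js_k$, where $j$ is odd. Each vertex is an end of the longer base of exactly one trapezoid. The {\it edges} of the tiling are the lateral sides and the arcs of $\Sigma_k$ between consecutive vertices. Up to scaling there are only two trapezoids, and we fix uniform mappings of them onto $B$ by Lemma~\ref{convex}.

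\begin{prop}\label{jacobian}
Let $\varepsilon=10^{-5}$ and $0<a_{k,j}\le\varepsilon s_k^2$. There is a homeomorphism $F:Z\to Z$ with $\|DF\|\le C$ such that
\begin{enumerate}[label=\arabic*)]
\item $F$ is uniform on each $Q_{k,j}$, and $\Area(F(Q_{k,j}))=a_{k,j}$;
\item $F$ is uniform on $\T\times[s_2;4]$, with Jacobian $J\in[1/2;2]$;
\item $F(x,y)=(x,4+J(y-4))$ for $y\ge4$;
\item $F(x,0)=(x,0)$, and $F$ moves the points of $Q_{k,j}$ by at most $Cs_k$.
\end{enumerate}
\end{prop}

\begin{proof}
\step1 Fix a large $n$. We start with the function $h=0$ on $\T$ and raise it in rounds: first for the odd trapezoids with $k=n$, then for the even ones, then for the odd ones with $k=n-1$, and so on down to $k=2$. The function $h$ will stay piecewise linear and $1$-Lipschitz. Each round of level $k$ will raise it by at most $60\varepsilon s_k$, so that
\begin{equation}\label{height}
0\le h\le240\varepsilon s_k\quad\text{up to the end of level }k.
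\end{equation}

Consider a trapezoid $Q=Q_{k,j}$ of the current round. Let its longer base lie over $[\alpha_0;\beta_0]$, and put $\mu=a_{k,j}/s_k^2$. Let $\alpha$ be a maximum point of $h(x)-\frac12\dist(x,\alpha_0)$ on $\T$, and define $\beta$ from $\beta_0$ in the same way. By~(\ref{height}) and the triangle inequality,
\begin{equation}\label{shift}
|\alpha-\alpha_0|\le s_k/100,\qquad h(x)\le h(\alpha)+\tfrac12\dist(x,\alpha)\quad\text{for all }x,
\end{equation}
and likewise for $\beta$. In particular the segments $[\alpha;\beta]$ of one round are disjoint. On $[\alpha;\beta]$ put
$$d(x)=\min(x-\alpha,\beta-x),\qquad u(x)=\min\big(h(\alpha)+x-\alpha,\ h(\beta)+\beta-x\big).$$
The function $u$ is $1$-Lipschitz and equals $h$ at both ends. Together with~(\ref{shift}) this gives $d/2\le u-h\le2d$.

For $\theta\in[\mu/2;20\mu]$ the convex combination $(1-\theta)h+\theta u$ is again $1$-Lipschitz. Divide the segment $I_Q=[\alpha_0+s_k/20;\beta_0-s_k/20]$ into equal parts of length at most $\mu s_k/200$, independently of $n$ and $\theta$. On $I_Q$ replace the combination by its piecewise linear interpolant with these nodes, and call the result $h^+$. It is $1$-Lipschitz. Since $d\ge s_k/25$ on $I_Q$, the interpolation error is at most $\theta d/4$. So $\theta d/4\le h^+-h\le3\theta d$.

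We have $0.24s_k^2\le\int_\alpha^\beta d\le0.41s_k^2$. Hence $\int_\alpha^\beta(h^+-h)$ is less than $a_{k,j}$ for $\theta=\mu/2$ and greater than $a_{k,j}$ for $\theta=20\mu$. By continuity we can choose $\theta$ so that
\begin{equation}\label{bubble}
\int_\alpha^\beta(h^+-h)=a_{k,j},\qquad \mu d/8\le h^+-h\le60\mu d.
\end{equation}
We replace $h$ by $h^+$ on $[\alpha;\beta]$. Let $\widetilde h_k$ and $h_k$ be the functions obtained after the odd and the even round of level $k$, respectively.

\step2 We let $n\to\infty$. The segments $I_Q$ of level $k$ cover $\T$, because $\frac38+\frac1{20}<\frac12-\frac1{20}$. So the breakpoints of $h_k$ are among the nodes of level $k$ and at most three more points for each even trapezoid. The breakpoints of $\widetilde h_k$ are among those of $h_{k+1}$, the nodes of level $k$, and at most three more points for each odd trapezoid. In both cases their number is bounded independently of $n$.

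Choose a subsequence along which all the points $\alpha,\beta$ and all the functions $h_k,\widetilde h_k$ converge. The limit functions, for which we keep the notation, are piecewise linear and $1$-Lipschitz. The inequalities~(\ref{height}), the first inequality in~(\ref{shift}) and the relations~(\ref{bubble}) persist.

Let $\widetilde Q$ be the region over $[\alpha;\beta]$ between the graphs of $h_{k+1}$ and $\widetilde h_k$ if $Q$ is odd, and between the graphs of $\widetilde h_k$ and $h_k$ if $Q$ is even. The open segments $(\alpha;\beta)$ of level $k$ cover $\T$. So $h_{k+1}<h_k$, and the regions $\widetilde Q$ of level $k$ tile $\{h_{k+1}\le y\le h_k\}$.

\step3 We define $F$ on the edges. A vertex has abscissa $\alpha_0$ or $\beta_0$ for exactly one longer base, and we give its image the abscissa $\alpha$ or $\beta$, respectively. We add the vertex $(0,s_2)$ and keep its abscissa. We map $\Sigma_k$ onto the graph of $h_k$, and the lateral sides of level $k$ into the graph of $\widetilde h_k$, so that the abscissa of $F$ is affine on each edge.

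These definitions agree at the vertices, because $\widetilde h_k=h_{k+1}$ outside the odd segments $(\alpha;\beta)$ and $h_k=\widetilde h_k$ outside the even ones. The projection of an edge of $Q_{k,j}$ to $\T$ has length at least $s_k/8$, and the abscissas of its ends change by at most $s_k/50$. Thus $F$ maps $\partial Q$ homeomorphically onto $\partial\widetilde Q$, and its abscissa changes with speed $\asymp1$. By~(\ref{bubble}) and Lemma~\ref{lens}, applied after scaling by $1/s_k$, it extends to a uniform mapping $Q\to\widetilde Q$ with bounded differential. Properties 1) and 4) follow.

Finally, cut the band $\T\times[s_2;4]$ along $x=0$. Use Lemma~\ref{convex} to reparametrize its lower side by the abscissa of $F$, keeping the other sides fixed. Then use Lemma~\ref{cited}(a) to map it onto $\{h_2\le y\le4\}$. The result agrees with $F$ on $\Sigma_2$, is compatible with the cut, and fixes the circle $y=4$. Its Jacobian is $J=(4-\sum a_{k,j})/(4-s_2)\in[1/2;2]$. For $y\ge4$ we define $F$ by 3).
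\end{proof}

\subsection{Tiling the complement to the curve}\label{tiling-section}

Let $\phi$ be $(L,M)$-admissible and $\gamma=\phi(\partial B)$. Composing with a reflection if necessary, we assume that $\phi$ preserves orientation. We identify $\T$ with $\partial B$ by the counterclockwise parametrization with constant speed which starts at $(1,0)$.

The $\rho$-neighborhood of a curve of length $\ell$ has area at most $C\rho(\ell+\rho)$. As $\gamma$ has length at most $8L$ and encloses area $4$, it encloses a point at distance at least $c/L$ from it. We translate $\gamma$ so that this point is the origin. Then $\gamma\subset3L\cdot B$.

Extend $\phi^{-1}$ coordinatewise to a $\sqrt2M$-Lipschitz mapping of the plane. On the $1/(4M)$-neighborhood $U$ of $\gamma$ it takes values outside $\frac12\cdot B$. Composing with the radial projection to $\partial B$, we get a $CM$-Lipschitz mapping
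$$p:U\to\T,\qquad p\circ\phi=\mathrm{id}.$$

Let $c_0\le1/40$ be a small absolute constant. Up to and including Claim~\ref{cell}, the other constants do not depend on it. Let $\delta$ be the integer power of $2$ with
$$c_0/2<L^2M\delta\le c_0,$$
and put $\delta_k=s_k\delta$ for all integers $k$. Let $k_1$ be the least integer with $\delta_{k_1}\le1/(20M)$. Then $s_{k_1}\ge L^2$ and $k_1\le0$.

For $k\ge k_1$, a {\it $k$-block} is a $3\times3$ union of closed squares of the grid $\delta_k\mathbb Z^2$ whose central square meets $\gamma$. Let $V_k$ be the union of all $k$-blocks. It lies within distance $3\delta_k$ of $\gamma$, hence in $U$. Its interior is connected. This interior contains all the points within $\ell^\infty$-distance $\delta_k$ of $\gamma$, so it contains $V_{k+1}$. Comparing a point $z\in V_k$ with a nearest point of $\gamma$, we get
\begin{equation}\label{rho}
|z-\phi(p(z))|\le\rho_k:=CLM\delta_k\le Cc_0s_k/L.
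\end{equation}
If $c_0$ is small, then also
\begin{equation}\label{block}
p\text{ varies by at most }s_k/100\text{ on each $k$-block}.
\end{equation}

Let $\Omega$ be one of the two components of $\R^2\setminus\gamma$. If $\Omega$ is bounded and $k\ge2$, let $\Omega_k$ be the component of $\R^2\setminus V_k$ containing the origin. If $\Omega$ is unbounded and $k\ge k_1$, let $\Omega_k$ be the unbounded component of $\R^2\setminus V_k$. Then $\overline{\Omega_k}\subset\Omega_{k+1}$ and $\bigcup_k\Omega_k=\Omega$.

The boundary $\Gamma_k=\partial\Omega_k$ is a Jordan curve made of edges of the $\delta_k$-grid. Indeed, it is connected since $V_k$ is connected. If it touched itself at a vertex, then $\Omega_k$ would occupy two opposite squares at this vertex, and a loop in $\Omega_k$ closed up through the vertex would separate the interior of $V_k$. We orient $\Gamma_k$ counterclockwise.

\begin{clai}\label{order}
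Let $k\ge2$. Then $p(\Gamma_k)=\T$. If the values of $p$ at several points of $\Gamma_k$ are pairwise more than $s_k/20$ apart, then these points have the same cyclic order on $\Gamma_k$ as their values on $\T$.
\end{clai}

\begin{proof}
For small $c_0$ we have $\rho_k<\dist(0,\gamma)$. By~(\ref{rho}), the straight homotopy between $\Gamma_k$ and the loop $\phi\circ p|_{\Gamma_k}$ misses the origin. As $\Gamma_k$ surrounds the origin, $p|_{\Gamma_k}$ has nonzero degree and is onto.

A point of $\Gamma_k$ lies on the boundary of a $k$-block. Join it by a segment to a point of $\gamma$ in the central square, and stop at the first point of $\gamma$. This gives a crosscut of the annulus between $\Gamma_k$ and $\gamma$. By~(\ref{block}), the crosscuts starting at the given points are disjoint, and their ends on $\gamma$ have the cyclic order of the values of $p$ at these points. Disjoint crosscuts of an annulus meet its two boundary curves in the same cyclic order.
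\end{proof}

For $k\ge2$ and $j\in\mathbb Z/2^k\mathbb Z$ choose an edge of $\Gamma_k$ on which $p$ takes the value $(j+\frac12)s_k$, and a $k$-block containing this edge. The central square of the block contains a vertex of the $\delta_{k+1}$-grid which belongs to $V_{k+1}$. Join the midpoint of the edge to this vertex by a shortest path of the $\delta_{k+1}$-grid through the open block, and stop at the first point of $\Gamma_{k+1}$. We get a {\it cut} $\sigma_{k,j}$ from $\Gamma_k$ to $\Gamma_{k+1}$. It has at most $10$ edges, and on it $p$ is within $s_k/100$ of $(j+\frac12)s_k$.

The cuts are pairwise disjoint. Let $\sigma_{k,j}$ correspond to the common side of $Q_{k,j}$ and $Q_{k,j+1}$. By Claim~\ref{order}, the ends of the cuts on $\Gamma_k$ have the same cyclic order as the corresponding vertices on $\Sigma_k$. So the cuts divide the annulus between $\Gamma_{k+1}$ and $\Gamma_k$ into closed disks $P_{k,j}$, where $P_{k,j}$ lies between $\sigma_{k,j-1}$ and $\sigma_{k,j}$. These {\it cells} form a tiling combinatorially equivalent to the tiling by the $Q_{k,j}$. Each cell is a union of squares of the $\delta_{k+1}$-grid.

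\begin{clai}\label{cell}
The cell $P_{k,j}$ lies within distance $\rho_k$ of $\phi(I)$, where $I=[(j-1)s_k;(j+1)s_k]$. If $c_0$ is small, then $\Area(P_{k,j})\le\varepsilon s_k^2$.
\end{clai}

\begin{proof}
We have $p(\partial P_{k,j})\subset I$. On the two cuts this holds by construction. For a point of the arc of $\Gamma_k$ or $\Gamma_{k+1}$ between them it follows from Claim~\ref{order}, applied to this point and the ends of the arc. So the loop $\phi\circ p|_{\partial P_{k,j}}$ lies in the arc $\phi(I)$ and is contractible there. By~(\ref{rho}), the curve $\partial P_{k,j}$ has winding number zero about every point farther than $\rho_k$ from $\phi(I)$. This proves the first statement. Since $\phi(I)$ has length at most $16Ls_k$,
$$\Area(P_{k,j})\le C\rho_k(Ls_k+\rho_k)\le Cc_0s_k^2.\qedhere$$
\end{proof}

Now we fix $c_0$. It remains to divide $\overline{\Omega_2}$ into pieces, for which we add one {\it last curve} to the family $\Gamma_k$.

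If $\Omega$ is bounded, we slit $\Omega_2$ along a segment made of two edges of the $\delta_4$-grid and disjoint from $\Gamma_2$. The last curve $\Gamma_1$ is the circle formed by the two sides of the slit. If $\Omega$ is unbounded, let $R\in[8L;16L)$ be a power of $2$. The last curve is $\Gamma_{k_1-1}=\partial(R\cdot B)$. It surrounds $\Gamma_{k_1}$, which lies in $4L\cdot B$.

In both cases, for those $k\le1$ for which $\Gamma_k$ is defined, let the {\it layer} $O_k$ be the annulus between $\Gamma_{k+1}$ and $\Gamma_k$. It is glued from squares with side $\delta_{k+3}$.

\begin{clai}\label{layer}
For $k\le1$ the area between $\gamma$ and $\Gamma_k$ is at most $Cs_k$.
\end{clai}

\begin{proof}
For the last curve this area is $4$ or $4R^2-4\le CL^2\le Cs_{k_1}$. Otherwise $\Omega$ is unbounded and $k\ge k_1$. The loop $\phi\circ p|_{\Gamma_k}$ lies in $\gamma$, so it has winding number zero about every point of $\Omega$. By~(\ref{rho}), every point of $\Omega$ surrounded by $\Gamma_k$ is then within $\rho_k$ of $\gamma$. Since $\rho_k\le CL$, the area is at most $C\rho_k(L+\rho_k)\le CL\rho_k\le Cs_k$.
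\end{proof}

\subsection{Assembling the extension}

\begin{proof}[Proof of Theorem~\ref{upper}]
We keep the notation of Section~\ref{tiling-section} and treat the two components $\Omega$ in parallel. By Claim~\ref{cell}, Proposition~\ref{jacobian} applies to $a_{k,j}=\Area(P_{k,j})$. Let $F$ and $J$ be given by it. We first construct a homeomorphism $G_0$ of the union of the cells and the layers into $Z$.

\step1 {\it The cells.} Map the cuts, and the arcs of $\Gamma_k$ ($k\ge2$) between consecutive ends of cuts, onto the corresponding edges of the tiling of $Z$ with constant speed. Let $P_{k,j}$ consist of $N$ squares. Each of these arcs on its boundary has at most $4N$ grid edges, a cut has at most $10$, and their images have length $\asymp s_k$. So after the identification of $Q_{k,j}$ with $B$, the hypotheses of Lemma~\ref{main-lemma} hold with an absolute $A$. We obtain a uniform mapping $G_0:P_{k,j}\to Q_{k,j}$ with
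\begin{equation}\label{cell-bound}
\|DG_0\|\le Cs_k/\delta_{k+1}\le C/\delta.
\end{equation}

\step2 {\it The layers.} Put $y_2=s_2$ and $y_k=y_{k+1}+\Area(O_k)/J$ for $k\le1$. Then the area of $F(\T\times[0;y_k])$ equals the area between $\gamma$ and $\Gamma_k$, and $y_k\le Cs_k$ by Claim~\ref{layer}. For the last curve this area is $4$ or $4R^2-4\ge4$. So for the last value of $k$ we have
\begin{equation}\label{last}
F(x,y_k)=(x,4)\quad\text{or}\quad F(x,y_k)=(x,4R^2-4),\quad\text{respectively}.
\end{equation}

For $k\le1$ map $\Gamma_k$, oriented counterclockwise, onto $\T\times\{y_k\}$ with constant speed. We send the ends of the slit to the points with abscissas $0$ and $1/2$, and the point $R\cdot x$ of $\partial(R\cdot B)$ to the point with abscissa $x$.

Cut $O_k$ along a simple path which joins the midpoints of two edges on different boundary curves and runs through centers of squares and midpoints of interior edges. We get a disk glued from some number $N$ of squares with side $\delta_{k+4}$. Cut the band $\T\times[y_{k+1};y_k]$ along a segment which joins the images of the ends of the path and has horizontal projection of length at most $1$. We get a parallelogram, which we identify with $B$ affinely. Map the path onto the segment so that its first edge covers one half and the other edges cover equal parts of the rest.

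Each of the curves $\Gamma_k$, $\Gamma_{k+1}$ consists of at most four arcs which are mapped with constant speed onto arcs of length $\asymp1$. So Lemma~\ref{main-lemma} applies again with an absolute $A$. It gives a uniform mapping $G_0=(X,Y)$ of $O_k$ onto the band, with Jacobian $\pm1/J$ and
\begin{equation}\label{layer-bound}
|\nabla X|\le C/\delta_k,\qquad|\nabla Y|\le Cy_k/\delta_k.
\end{equation}

\step3 {\it From the cylinder to the plane.} We fix an area-preserving mapping $\kappa$ with $\kappa(x,0)=x\in\partial B$.

Let $\Omega$ be bounded. By Lemma~\ref{convex} there is an area-preserving piecewise affine mapping $\kappa:[0;\frac12]\times[0;4]\to[-1;1]\times[0;1]$ which is affine on the vertical sides and satisfies $\kappa(x,0)=x$ and $\kappa(x,4)=(\frac12-2x,0)$. Extend it to $\T\times[0;4]$, letting $\kappa(-x,y)$ be the reflection of $\kappa(x,y)$ in the horizontal axis. It maps onto $B$, identifies $(x,4)$ with $(-x,4)$, and identifies no other points.

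Let $\Omega$ be unbounded. Divide the annulus between $\partial B$ and $\partial(2\cdot B)$ into four trapezoids. By Lemma~\ref{convex} there is an area-preserving piecewise affine homeomorphism $\kappa_0$ of $\T\times[0;12]$ onto this annulus with $\kappa_0(x,0)=x$ and $\kappa_0(x,12)=2\cdot x$. Put
$$\kappa(x,\,4^{i+1}-4+4^iy)=2^i\cdot\kappa_0(x,y),\qquad 0\le y\le12,\quad i=0,1,2,\dots$$
Then $\kappa$ maps $Z$ homeomorphically onto the closure of $\R^2\setminus B$, and $\kappa(x,4R^2-4)=R\cdot x$.

In both cases $|\partial_x\kappa|\le C\sqrt{1+y}$ and $|\partial_y\kappa|\le C$. By property 3) of Proposition~\ref{jacobian}, the same bounds hold for $\kappa\circ F$.

\step4 Put $G=\kappa\circ F\circ G_0$. By~(\ref{last}), $G$ takes equal values on the two sides of the slit and is the identity on $\partial(R\cdot B)$. We extend it by the identity outside $R\cdot B$. Thus $G$ maps the two components of $\R^2\setminus\gamma$ homeomorphically onto the corresponding components of $\R^2\setminus\partial B$, and it is locally piecewise affine.

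On each cell and each layer $G$ is uniform and preserves the total area, so its Jacobian is $\pm1$. On the cells $\|DG\|\le C/\delta$ by~(\ref{cell-bound}). On a layer $O_k$ we have $s_k\ge1/2$, and~(\ref{layer-bound}) gives
$$\|DG\|\le C\big(\sqrt{1+y_k}+y_k\big)/\delta_k\le Cs_k/\delta_k=C/\delta.$$
Since $1/\delta\le CL^2M$, we get from~(\ref{inverse}) that $\|DG^{-1}\|=\|DG\|\le CL^2M$.

The cell $P_{k,j}$ lies within $CLs_k$ of $\phi(js_k)$ by Claim~\ref{cell}, and $G(P_{k,j})$ lies within $Cs_k$ of the point $js_k\in\partial B$. Therefore $G$ extends continuously by $\phi^{-1}$ to $\gamma$. It becomes a homeomorphism of the plane, and $\Phi=G^{-1}$ extends $\phi$. It preserves area because $\gamma$ and $\partial B$ have area zero.

Along a segment which misses $\gamma$, the mapping $G$ is $CL^2M$-Lipschitz. If a segment meets $\gamma$, we split it at the first and the last intersection points, and compare the values of $G$ at these two points using $\lip(\phi^{-1})\le M$. So $\lip(G)\le CL^2M$. The same argument with $\partial B$ in place of $\gamma$ gives $\lip(\Phi)\le CL^2M$. Finally, $\Phi$ is the identity outside $16L\cdot B$, and we undo the translation and the possible reflection.
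\end{proof}

\section{Proof of the main lemma}\label{main-lemma-section}

We may assume that $\delta=1$. We construct a function $\eta$ on $P$ whose level sets are arcs, and take the time along these arcs as the second coordinate. The function $\eta$ changes by a definite amount across every square, so that a middle level arc visits all the squares.

\step1 {\it Two trees.} Divide each square of $P$ into four and call the resulting complex $P'$. Its interior vertices span a connected graph. Let $v$ be the midpoint of an edge of $\partial P$ which satisfies condition 3), let $e_0$ be one of the halves of this edge, and let $w$ be the midpoint of $e_0$.

Choose a tree $\mathcal R_0$ in the $1$-skeleton of $P'$ whose vertices are $v$ and all the interior vertices. Let $\mathcal R_1$ be the path obtained from $\partial P$ by removing the interior of $e_0$; it starts at $v$. Then $\mathcal R_0\cup\mathcal R_1$ is a spanning tree of the $1$-skeleton of $P'$, and we color it red. The remaining edges are dual to a spanning tree of the dual graph, in which the outer face is a leaf attached through $e_0$. Joining the midpoints of these edges to the centers of the adjacent squares of $P'$, we get a tree $\mathcal B$ with root $w$. We color it blue.

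From now on we work in the barycentric subdivision of $P'$, which consists of $32N$ congruent triangles. Each of its vertices is red or blue. Each triangle has exactly one side in one of the two trees, which we call its {\it base}, and the opposite vertex has the other color. Each edge of the trees is the base of one or two triangles. Both $\mathcal R_0$ and $\mathcal B$ have between $N$ and $CN$ edges.

\step2 {\it The function $\eta$.} Consider a rooted tree with $m$ edges, of which $m_i$ join depth $i-1$ to depth $i$. Let $\lambda$ be the function which vanishes at the root and increases linearly by $m_i/m$ along each of these $m_i$ edges. The segments $\lambda(e)$ of different depths tile $[0;1]$. So for all but finitely many $t\in[0;1]$
\begin{equation}\label{tree}
\sum_{e:\ t\in\lambda(e)}\frac1{|\lambda(e)|}=m.
\end{equation}

Put $\eta=\lambda$ on $\mathcal R_0$ with the root $v$, and $\eta=3-\lambda$ on $\mathcal B$ with the root $w$. Along $\mathcal R_1$ let $\eta$ increase from $0$ to $1$, with increments on the edges proportional to the lengths of their images under $g$. Extend $\eta$ affinely to each triangle. The red values lie in $[0;1]$ and the blue ones in $[2;3]$. Using conditions 1) and 2) on $\mathcal R_1$, we get
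\begin{equation}\label{eta}
|\nabla\eta|\le C,\qquad|\eta(e)|\ge c/N\quad\text{for every edge }e.
\end{equation}
The function $\eta$ increases from $0$ to $3$ along both arcs of $\partial P$ from $v$ to $w$. One of these arcs is the edge $[v;w]$. By conditions 1) and 3), the images of $\mathcal R_1$ and of the two halves of $e_0$ have length $\asymp1$. Hence
\begin{equation}\label{boundary}
\eta\circ g^{-1}\text{ has speed }\asymp1\text{ on }\partial B.
\end{equation}

\begin{clai}\label{arc}
For $0<t<3$ the set $\eta^{-1}(t)$ is a simple arc joining the two points of $\partial P$ at which $\eta=t$.
\end{clai}

\begin{proof}
Every vertex has a neighbor of the other color. Every red vertex except $v$ has a lower neighbor in its tree, and every blue vertex except $w$ has a higher one. As $\eta$ is not constant on any edge, $v$ and $w$ are its only local extrema.

The level set is a finite graph. It has no cycles, since a cycle would surround a local extremum. It has no isolated points, and its points in the interior of $P$ have degree at least two, since $\eta-t$ changes sign near them. So it is a forest whose only possible leaves are the two boundary points.
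\end{proof}

\step3 {\it The second coordinate.} For $z\in\eta^{-1}(t)$ let
$$\xi(z)=\int\frac{ds}{|\nabla\eta|},$$
where we integrate along the level arc from its end on $[v;w]$ to $z$. Let $T(t)$ be the integral over the whole arc. We put $\xi(v)=\xi(w)=0$ and $T(0)=T(3)=0$.

While $t$ stays between two consecutive values of $\eta$ at the vertices, the level arc crosses the same sequence of triangles. On the part of a triangle between these levels $\xi$ is affine, and $|d\eta\wedge d\xi|$ is the area form. Let $t$ tend to a vertex value $t_0\in(0;3)$ from one side. Then the level arcs converge, segment by segment, to a path in $\eta^{-1}(t_0)$ which joins its ends and crosses each triangle at most once. By Claim~\ref{arc} this path traverses $\eta^{-1}(t_0)$ exactly once. So $\xi$ is continuous. It follows that
$$H=(\eta,\xi/N):\ P\to\Pi=\{0\le x\le3,\ 0\le y\le T(x)/N\}$$
is a piecewise affine homeomorphism with Jacobian $\pm1/N$.

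Let $\tau_\Delta(t)$ be the contribution of a triangle $\Delta$ to $T(t)$. If the values of $\eta$ at its vertices are $t_1<t_2<t_3$, then $\tau_\Delta$ vanishes outside $(t_1;t_3)$ and is affine on $[t_1;t_2]$ and $[t_2;t_3]$. Moreover,
$$\tau_\Delta(t_2)=\frac{2\,\Area(\Delta)}{t_3-t_1}\asymp1.$$
One of the two segments is $\eta(e)$, where $e$ is the base of $\Delta$, and the other has length at least $1$.

\begin{clai}\label{time}
We have $\sum_\Delta|\tau_\Delta'|\le CN$ almost everywhere, and $T(t)\asymp N\min(t,3-t)$.
\end{clai}

\begin{proof}
The value $|\tau_\Delta'(t)|$ is at most $C/|\eta(e)|$ for $t\in\eta(e)$, and at most $C$ for other $t$. The terms of the second kind sum to at most $CN$. The terms of the first kind with bases in $\mathcal R_0$ or $\mathcal B$ sum to at most $CN$ by~(\ref{tree}). Only one edge of $\mathcal R_1$ crosses a generic level, and it contributes at most $CN$ by~(\ref{eta}). This proves the first statement, and with it the upper bound on $T$.

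Let $t\le3/2$. If the base $e$ of $\Delta$ lies in $\mathcal R_0$, then $t_3\ge2$, and therefore
$$\tau_\Delta(t)\ge c\,\frac{|\eta(e)\cap[0;t]|}{|\eta(e)|}.$$
By~(\ref{tree}), integrated over $[0;\min(t,1)]$, the sum of these fractions over the edges of $\mathcal R_0$ is at least $N\min(t,1)$. For $t\ge3/2$ we argue in the same way with $\mathcal B$.
\end{proof}

\step4 {\it The estimate.} On the part of a triangle $\Delta$ between two consecutive vertex levels we can write
$$\xi=\zeta+\sum\tau_{\Delta'}(\eta).$$
The sum is over the triangles crossed before $\Delta$, and $\zeta$ is an affine function which vanishes on the side $e$ through which the level arcs enter $\Delta$. Since $|d\eta\wedge d\zeta|$ is the area form, $|\nabla\zeta|=|e|/|\eta(e)|$. This is at most $CN$ by~(\ref{eta}). The gradient of the sum is at most $CN$ by~(\ref{eta}) and Claim~\ref{time}. Hence $\|DH\|\le C$.

By Claim~\ref{time} and~(\ref{boundary}), Lemma~\ref{lens} with $\mu=1$ applies to $H\circ g^{-1}:\partial B\to\partial\Pi$. Let $E:B\to\Pi$ be the extension it gives. Its Jacobian has absolute value $\Area(\Pi)/4\asymp1$, so $\|DE^{-1}\|\le C$ by~(\ref{inverse}). The mapping $G=E^{-1}\circ H$ is uniform, extends $g$, and satisfies $\|DG\|\le C$. This proves Lemma~\ref{main-lemma}.\qed

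\section{The lower bounds}\label{lower-section}

We attach to a rectangle a long row of small chambers with narrow openings. The chambers are parametrized by a short arc of $\partial B$, so their preimages have to reach deep into $B$. Then the preimage of some opening is long.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $l,m\ge1$. It is enough to construct a $(Cl,Cm)$-admissible mapping for which every area-preserving extension satisfies $\lip(\Phi^{-1})\ge l^2m/10$. Put
$$n=\lceil l^2\rceil,\qquad r=\frac1{2n},\qquad w=\frac r{lm},\qquad x_i=-1+(4i-2)r\quad(1\le i\le n).$$
The {\it chamber} $D_i$ is the trapezoid with the lower base $[x_i-r;x_i+r]\times\{-r\}$ and the upper base $[x_i-\frac w2;x_i+\frac w2]\times\{0\}$. We call the upper base its {\it opening}. The area of $D_i$ lies between $r^2$ and $\frac32r^2$. Choose $h\in[1;2]$ so that the union of the chambers and the rectangle $[-1;1]\times[0;h]$ has area $4$.

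Let $\gamma$ be the boundary of this union, and let $\gamma_0$ be its arc from $(-1,0)$ to $(1,0)$ which runs around the chambers. The length of $\gamma_0$ is $\asymp1$. Let $\phi$ map the segment $I=[-1/l;1/l]\times\{-1\}$ onto $\gamma_0$ and the rest of $\partial B$ onto the rest of $\gamma$, each with constant speed, preserving orientation. The two speeds are $\asymp l$ and $\asymp1$, so $\lip(\phi)\le Cl$.

We check that $\lip(\phi^{-1})\le Cm$. Let $z,z'\in\gamma$. They are joined by an arc of $\gamma$ of length at most $C|z-z'|$ in each of the following two cases.
\begin{itemize}
\item They lie on the same side or on adjacent sides of $\gamma$. Here we use that adjacent sides meet at an angle of at least $45^\circ$.
\item $|z-z'|\ge r/10$. Here we use that $\gamma_0$ stays within $r$ of the lower side of the rectangle and has length at most $Cr$ over each period $4r$.
\end{itemize}
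In these cases $|\phi^{-1}(z)-\phi^{-1}(z')|\le C|z-z'|$. In the only remaining case, $|z-z'|<r/10$ and the two points lie on sides issuing from the opposite ends of one opening. Then $|z-z'|\ge w$, and they are joined by a subarc of $\gamma_0$ of length at most $Cr$. So
$$|\phi^{-1}(z)-\phi^{-1}(z')|\le Cr/l=Cmw\le Cm|z-z'|.$$

Now let $\Phi:B\to\R^2$ be an area-preserving embedding extending $\phi$, with $K=\lip(\Phi^{-1})<\infty$. Put $t=Kw$. The Jordan domain $\Phi^{-1}(D_i)$ is bounded by a subsegment of $I$ and by the preimage of the opening, which has length at most $t$. So it lies in the convex set of points of $B$ within distance $t$ of $I$. These domains are disjoint, and comparing areas gives
$$\frac1{8l^2}\le\frac1{4n}=nr^2\le t\Big(\frac2l+2t\Big).$$
This fails for $t\le1/(20l)$. Therefore $K\ge1/(20lw)=nm/10\ge l^2m/10$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary}]
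The upper bounds follow from Theorem~\ref{upper} with $M=L$, since $16\sqrt2<23$. The lower bound on $K(L)$ follows from Theorem~\ref{lower} for large $L$, and from $K(L)\ge1$ for bounded $L$.

For the radius take $\phi(x,y)=(Lx,y/L)$. Suppose that a homeomorphic extension $\Phi$ is the translation by a vector $u$ outside a disk of radius $R$. Then it maps this disk onto its translate, so $|\Phi(z)-z-u|\le2R$ for all $z$. Applying this to $z=(\pm1,0)$, we get $2L\le2+4R$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK} D.\,Burago, B.\,Kleiner, Separated nets in Euclidean space and Jacobians of biLipschitz maps, {\it Geom. Funct. Anal.} {\bf 8} (1998), 273--282.

\bibitem{DP} S.\,Daneri, A.\,Pratelli, A planar bi-Lipschitz extension theorem, {\it Adv. Calc. Var.} {\bf 8} (2015), 221--266.

\bibitem{Kov1} L.\,V.\,Kovalev, Symmetrization and extension of planar bi-Lipschitz maps, {\it Ann. Acad. Sci. Fenn. Math.} {\bf 43} (2018), 541--556.

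\bibitem{Kov2} L.\,V.\,Kovalev, Optimal extension of Lipschitz embeddings in the plane, {\it Bull. Lond. Math. Soc.} {\bf 51} (2019), 622--632; arXiv:1808.04830.

\bibitem{McM} C.\,T.\,McMullen, Lipschitz maps and nets in Euclidean space, {\it Geom. Funct. Anal.} {\bf 8} (1998), 304--314.

\bibitem{Pra} M.\,Prasolov, Schoenflies problem for area-preserving biLipschitz mappings, arXiv:2508.00184.

\bibitem{Tuk} P.\,Tukia, The planar Sch\"onflies theorem for Lipschitz maps, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 5} (1980), 49--72.

\end{thebibliography}

\end{document}
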